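\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb{R}}}
\renewcommand{\Re}{{\mathfrak{Re}}\,}
\renewcommand{\Im}{{\mathfrak{Im}}\,}
\newcommand{\s}{\sigma}

\begin{document}

\title[A short proof of a zero density bound]{A short proof of Kadiri's zero density bound for the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kadiri's explicit bound for $N(\s,T)$, in its whole range and with constants no larger than hers. The proof rests on Jensen's formula and Plancherel's identity. It requires no estimate for the argument of $\zeta(s)$, no convexity bound, and no Hardy--Littlewood approximation.
\end{abstract}

\subjclass[2010]{Primary 11M06, 11M26.}
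\keywords{Riemann zeta function, zero density, Jensen's formula.}

\maketitle

\section{Introduction}

Let $N(\s,T)$ count, with multiplicity, the zeros $\varrho=\beta+i\gamma$ of $\zeta(s)$ with $\beta\ge\s$ and $0\le\gamma\le T$. Bohr and Landau \cite{BL1} showed in 1914 that $N(\s,T)=O(T)$ for each fixed $\s>1/2$. In 2013, Kadiri \cite{Kad} made this explicit in order to sharpen estimates for prime counting functions. The aim of this article is to simplify the proof of her theorem.

As in \cite{Kad}, we put
\[
H_0=3.061\cdot10^{10},\qquad\text{so that}\quad 24.14<\log H_0<24.15 .
\]
Platt \cite{Pla} verified the Riemann Hypothesis up to this height. Hence $N(\s,H_0)=0$ for $\s>1/2$. This fact, also used in \cite{Kad}, is the only computer calculation we rely on.

\begin{thm}\label{main}
Let $\s\ge0.55$, $0.5208<\s_0<0.9723$, $\s_0<\s$, and $10^3\le H<H_0\le T$. Then
\begin{equation}\label{new}
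N(\s,T)\le\frac{T-H}{4\pi(\s-\s_0)}
\log\Big(\zeta(2\s_0)+\frac{35H_0^{2-2\s_0}}{(1-\s_0)(H_0-H)}\Big)+\frac{16}{\s-\s_0}.
\end{equation}
Consequently, with Kadiri's constants $b_1,b_2,b_3$, recalled in \eqref{bi},
\begin{equation}\label{old}
N(\s,T)\le b_1(T-H)+b_2\log(TH)+b_3 .
\end{equation}
\end{thm}

Inequality \eqref{old} is \cite[Theorem 1.1]{Kad}. (That statement also allows $H=H_0$, but then $b_1$ is infinite and there is nothing to prove.) In \eqref{new} the term $\log(TH)$ has disappeared. For instance, when $\s=17/20$ and $\s_0=0.6472$, the last term of \eqref{new} is less than $79$, and it replaces $0.7586\log(TH)+111$ from \cite[Table 1]{Kad}.

Later explicit estimates save a power of $T$: see Kadiri, Lumley and Ng \cite{KLN}, Simoni\v{c} \cite{Sim}, Chourasiya \cite{Cho}, Chourasiya and Simoni\v{c} \cite{CS}, and \cite{Ari}. They depend on moments with long mollifiers, and they can be weaker than Theorem \ref{main} at moderate heights. At $\s=0.55$ and $T=10^{13}$, the bound of \cite[Corollary 1]{CS} exceeds $10^4\,T$, while \eqref{new} with $\s_0=0.521$ and $H=10^3$ gives less than $11\,T$. The verification of Platt and Trudgian \cite{PT} covers $T\le3\cdot10^{12}$, and the zero-free half-plane announced in \cite{OAI} covers $\s>7/8$. We use none of these results.

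The proof in \cite{Kad} applies Littlewood's lemma to a rectangle. On the horizontal sides it bounds $\arg\zeta(s)$, using the method of Backlund and Rosser together with Rademacher's convexity bound. On the left side it bounds the second moment, using an explicit Hardy--Littlewood approximation obtained from oscillatory integrals. We replace all of this by two intermediate results. The first counts zeros in terms of $|f|$ alone. It involves the probability density
\[
w(u)=\frac{2}{\pi\cosh2u}\qquad(u\in\R).
\]

\begin{thm}\label{strip}
Let $\s_0\in\R$ and $H\le T$. Suppose that $f$ is holomorphic and $O(1+|s|)$ on the closed strip $\s_0\le\Re s\le\s_0+\frac\pi2$, and has no zero on the line $\Re s=\s_0+\frac\pi4$. Put
\begin{equation}\label{defL}
L(x,u)=\int_{H-3}^{T+3}\log|f(x+it+iu)|\,dt ,
\end{equation}
and let $S=\sum(\beta-\s_0)$, summed over the zeros $\beta+i\gamma$ of $f$ with $\s_0<\beta<\s_0+\frac\pi4$ and $H\le\gamma\le T$. Then
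\[
(\pi-0.01)S\le\frac12\int_\R\Big(L(\s_0,u)+L(\s_0+\tfrac\pi2,u)\Big)w(u)\,du-L(\s_0+\tfrac\pi4,0).
\]
\end{thm}

We apply it to the function
\begin{equation}\label{deff}
f(s)=\frac{s-1}{s+50}\,\lambda(s),\qquad\text{where}\quad\lambda(s)=(1-2^{-s})\zeta(s).
\end{equation}
The rational factor removes the pole, and has modulus at most $1$ for $\Re s\ge0$. The factor $1-2^{-s}$ lowers the main term of the second moment by at least a quarter. This saving pays for crude estimates everywhere else.

\begin{thm}\label{moment}
Let $f$ be given by \eqref{deff}, let $0.5208<\s_0<1$, and put
\[
A=\frac{H_0^{1-2\s_0}}{1-\s_0}.
\]
For every $Y\ge H_0$ and every interval $J\subset[-Y,Y]$, of length $|J|$,
\[
\int_J|f(\s_0+it)|^2dt\le\frac78\Big(\zeta(2\s_0)|J|+35AY\Big).
\]
\end{thm}

The ideas behind these two results have precedents. Theorem \ref{strip} is the classical Jensen formula for a strip, integrated over the height. Its closest relatives are Ford's zero detector on two vertical lines \cite[Lemma 2.2]{For}, Selberg's lemma \cite[Lemma 14]{Sel}, which also avoids the argument in the critical strip, and Fiori's use of Jensen's formula in discs to count zeros in short rectangles \cite{Fio}. Removing Euler factors to lower the second moment is an idea of Bohr and Landau \cite{BL2}. A rational factor like ours occurs in the weights of \cite{KLN}, which follow Ingham. Plancherel's identity is used for explicit mean values of zeta by Dona, Helfgott and Zuniga Alterman \cite{DHZ}. From \cite{Kad} we keep the parameters $\s_0$ and $H$, the passage to the second moment by concavity, and the termwise integration of the Dirichlet polynomial and of the Euler product.

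\section{Counting zeros in a strip -- Proof of Theorem \ref{strip}}

We use Jensen's formula in the following form. If $F$ is continuous on $|\xi|\le1$ and holomorphic on $|\xi|<1$, with $F(0)\ne0$ and with zeros $\xi_j$ in the open disc, then
\begin{equation}\label{jensen}
\sum_j\log\frac1{|\xi_j|}\le\frac1{2\pi}\int_0^{2\pi}\log|F(e^{i\theta})|\,d\theta-\log|F(0)| .
\end{equation}
(Take the usual formula on $|\xi|=r$ and let $r\to1$. Fatou's lemma applies because $\log|F|$ is bounded above.)

\begin{proof}
For $z=x+iu$ we have
\[
|\tan z|^2=\frac{\cosh2u-\cos2x}{\cosh2u+\cos2x},\qquad
|\tan'z|=|1+\tan^2z|=\frac{2}{\cosh2u+\cos2x}.
\]
The map $\xi=\tan z$ sends the strip $|x|\le\pi/4$ conformally onto the closed unit disc with $\pm i$ removed. Each edge goes to a half circle, on which $d\theta/2\pi=\frac12w(u)\,du$.

Fix $t\in\R$ and define $F$ by
\[
F(\tan z)=(1+\tan^2z)\,f(\s_0+\tfrac\pi4+it+z).
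\]
The first factor decays exponentially as $|u|\to\infty$, so $F$ extends continuously to the closed disc by $F(\pm i)=0$. This factor contributes nothing to \eqref{jensen}, since $\log|1+\xi^2|$ vanishes at $0$ and has mean zero on the unit circle. Thus \eqref{jensen} becomes
\begin{multline}\label{point}
\sum G(\beta-\s_0,\gamma-t)
\le\frac12\int_\R\log\big|f(\s_0+it+iu)f(\s_0+\tfrac\pi2+it+iu)\big|\,w(u)\,du\\
-\log|f(\s_0+\tfrac\pi4+it)|,
\end{multline}
where the sum runs over the zeros of $f$ in the open strip, and
\[
G(\delta,u)=\frac12\log\frac{\cosh2u+\sin2\delta}{\cosh2u-\sin2\delta}\ge0 .
\]

We have $G(0,u)=0$ and, for $0\le\delta<\pi/4$,
\[
\frac{\partial G}{\partial\delta}
=\frac{2\cos2\delta\,\cosh2u}{\cos^22\delta+\sinh^22u}
=\frac{\partial}{\partial u}\arctan\frac{\sinh2u}{\cos2\delta}.
\]
Since $\sinh6>200$ and $\arctan200>\frac\pi2-\frac1{200}$, it follows that
\begin{equation}\label{weight}
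\int_{-3}^3G(\delta,u)\,du=2\int_0^\delta\arctan\frac{\sinh6}{\cos2x}\,dx\ge(\pi-0.01)\delta .
\end{equation}
Now integrate \eqref{point} over $H-3\le t\le T+3$. By \eqref{weight} and $G\ge0$, the left side gives at least $(\pi-0.01)S$. On the right side we may exchange the integrals, because $\log|f(s)|\le\log(1+|s|)+O(1)$ and $w$ decays exponentially. This gives the theorem.
\end{proof}

\section{The second moment of $f$ -- Proof of Theorem \ref{moment}}

Write the number of odd positive integers up to $x$ as $x/2+E(x)$. Then $|E(x)|\le1/2$, and $E(M)=0$ for even $M$. For $\Re s>1$ we have $\lambda(s)=\sum_{n\text{ odd}}n^{-s}$, so partial summation gives, for even $M\ge2$,
\begin{equation}\label{formula}
\lambda(s)=D(s)+\frac{M^{1-s}}{2(s-1)}+s\int_M^\infty\frac{E(x)}{x^{s+1}}\,dx,
\qquad D(s)=\sum_{\substack{n<M\\ n\text{ odd}}}\frac1{n^s}.
\end{equation}
This identity extends analytically to $\Re s>0$. With $M=2$, it shows that $f$ is holomorphic and $O(|s|)$ for $\Re s\ge1/2$.

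\begin{proof}
Let $s=\s_0+it$, let $M$ be the even integer with $Y-2<M\le Y$, and put $X=M^{2-2\s_0}/(1-\s_0)$. As $(2\s_0-1)\log H_0>0.0416\cdot24.14>1$, both $Y^{1-2\s_0}$ and $Y^{1-2\s_0}\log Y$ decrease for $Y\ge H_0$. Hence
\begin{equation}\label{X}
X\le AY,\qquad\big(1+\tfrac34\log M\big)X\le\big(1+\tfrac34\log H_0\big)AY\le20AY .
\end{equation}
By \eqref{deff} and \eqref{formula}, we have $|f(s)|\le|D(s)|+R_1(t)+R_2(t)$ with
\[
R_1(t)=\frac{M^{1-\s_0}}{2|s+50|},\qquad
R_2(t)=|s|\,\Big|\int_M^\infty\frac{E(x)}{x^{s+1}}\,dx\Big| .
\]

We begin with the remainders. First,
\[
\int_\R R_1^2\,dt=\frac{\pi M^{2-2\s_0}}{4(50+\s_0)}\le0.01X .
\]
Next, $|s|\le M+3$ on $J$, and the integral in $R_2$ is a Fourier transform in the variable $\log x$. Plancherel's identity and $\s_0>1-\s_0$ give
\[
\int_JR_2^2\,dt\le2\pi(M+3)^2\int_M^\infty\frac{E(x)^2}{x^{2\s_0+1}}\,dx
\le\frac{\pi(M+3)^2}{4\s_0M^{2\s_0}}\le0.81X .
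\]
By Minkowski's inequality and \eqref{X},
\begin{equation}\label{R}
\int_J(R_1+R_2)^2dt\le(0.1+0.9)^2X\le AY .
\end{equation}

We turn to $D$. Below, $m$ and $n$ denote odd positive integers. We expand the square and integrate each term:
\[
\int_J|D(s)|^2dt\le|J|\sum_n\frac1{n^{2\s_0}}+4\sum_{n<m<M}\frac{(mn)^{-\s_0}}{\log(m/n)} .
\]
The first sum equals $(1-4^{-\s_0})\zeta(2\s_0)\le\frac34\zeta(2\s_0)$. In the second we use $(m/n)^{\s_0}\le m/n$ and $\log(m/n)\ge2(m-n)/(m+n)$, which give
\[
\frac{(mn)^{-\s_0}}{\log(m/n)}\le m^{1-2\s_0}\Big(\frac1{2n}+\frac1{m-n}\Big).
\]
As $n$ is odd and $m-n$ is even, comparison with integrals yields
\[
\sum_{n<m}\frac1{2n}\le\frac12+\frac{\log m}4,\qquad
\sum_{n<m}\frac1{m-n}\le\frac{1+\log m}2,\qquad
\sum_{3\le m<M}m^{1-2\s_0}\le\frac X4 .
\]
With \eqref{X}, we obtain
\begin{equation}\label{D}
\int_J|D(s)|^2dt\le\tfrac34\zeta(2\s_0)|J|+20AY .
\end{equation}
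Finally, we combine \eqref{R} and \eqref{D} through $(a+b)^2\le\frac76a^2+7b^2$, and note that $\frac76\cdot\frac34=\frac78$ and $\frac76\cdot20+7<\frac78\cdot35$.
\end{proof}

\section{Integrals of $\log|f(s)|$ when $\Re s>1$}

From now on $f$ is given by \eqref{deff}, $L$ is given by \eqref{defL}, and $\s,\s_0,H,T$ are as in Theorem \ref{main}.

\begin{lem}\label{right}
We have $L(\s_0+\frac\pi2,u)\le3$ for all $u\in\R$, and $L(\s_0+\frac\pi4,0)\ge-4.5$.
\end{lem}

\begin{proof}
Both abscissas exceed $1.3$. For $x\ge1.3$, the Euler product gives
\[
\log|\lambda(x+it)|=\sum_{p\ge3}\sum_{k\ge1}\frac{\cos(kt\log p)}{kp^{kx}} .
\]
Over any interval $J$, the integral of each cosine is at most $2/\log3<2$ in absolute value. Since $\zeta(x)\le1+1/(x-1)$,
\[
\Big|\int_J\log|\lambda(x+it)|\,dt\Big|\le2\log\zeta(1.3)\le2\log\frac{13}3<3 .
\]
The first claim follows because $|f|\le|\lambda|$. For $s=\s_0+\frac\pi4+it$ we have
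\[
\log\Big|\frac{s+50}{s-1}\Big|\le\frac12\log\Big(1+\frac{52^2}{t^2}\Big)\le\frac{1352}{t^2}.
\]
The integral of this over $t\ge H-3\ge997$ is less than $1.5$, which gives the second claim.
\end{proof}

\section{The bound for $N(\s,T)$ -- Proof of Theorem \ref{main}}

\begin{proof}[Proof of \eqref{new}]
The function $f$ has no zero with $\Re s>1$, so it satisfies the hypotheses of Theorem \ref{strip}. Every zero counted by $N(\s,T)$ is a zero of $f$ with $\s\le\beta\le1$, and it has $\gamma>H$ because $N(\s,H_0)=0$. Hence
\begin{equation}\label{NS}
(\s-\s_0)N(\s,T)\le S .
\end{equation}
Put
\[
V=T-H+6,\qquad Q=\zeta(2\s_0)+35A\,\frac{T+6}V .
\]
We apply Theorem \ref{moment} with $J=[H-3+u,\,T+3+u]$ and $Y=T+3+|u|$. By the concavity of the logarithm,
\[
L(\s_0,u)\le\frac V2\log\Big(\frac78\Big(\zeta(2\s_0)+35A\,\frac{T+3+|u|}V\Big)\Big).
\]
From $w(u)\le\frac4\pi e^{-2|u|}$ we get $\int_\R|u|w(u)\,du\le\frac2\pi<3$. A second use of concavity therefore gives $\int_\R L(\s_0,u)w(u)\,du\le\frac V2\log\frac{7Q}8$. Theorem \ref{strip} and Lemma \ref{right} now yield
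\begin{equation}\label{key}
(\pi-0.01)S\le\frac V4\log\frac{7Q}8+6 .
\end{equation}

We have $\zeta(2\s_0)<26$, $A<e^{-1}/0.0277<14$, and $(T+6)/V\le1+H_0/6$. Thus $Q<3\cdot10^{12}$ and $\log Q<29$. As $\pi/(\pi-0.01)<1.004$ and $\log\frac87>0.13$, inequality \eqref{key} implies
\begin{equation}\label{final}
\begin{split}
4\pi S&\le1.004\big(V(\log Q-0.13)+24\big)\\
&\le V\log Q-0.01V+25\\
&\le(T-H)\log Q-0.01V+199 .
\end{split}
\end{equation}
Since $199<4\pi\cdot16$ and $(T+6)/V\le H_0/(H_0-H)$, the bound \eqref{new} follows from \eqref{NS} and \eqref{final}.
\end{proof}

It remains to compare \eqref{new} with the constants of \cite{Kad}. They are
\begin{equation}\label{bi}
b_1=\frac{\log(\zeta(2\s_0)+\epsilon_1+\epsilon_2+\epsilon_3)}{4\pi(\s-\s_0)},\quad
b_2=\frac{\mathcal E_3}{2\pi(\s-\s_0)},\quad
b_3=\frac{1.7655+\mathcal E_4}{2\pi(\s-\s_0)},
\end{equation}
where, with $\eta=10^{-4}$ and $\s_1=1.5002$,
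\begin{align*}
\epsilon_1&=\frac{4H_0}{H_0-H}\bigg(\frac{H_0^{1-2\s_0}\log H_0}{2(1-\s_0)}-\frac{(2\s_0-1)\log H_0}{2(1-\s_0)H_0}
+\frac{(2-\s_0)H_0^{1-2\s_0}}{2(1-\s_0)^2}-\frac{\s_0H_0^{-\s_0}}{(1-\s_0)^2}\\
&\qquad+\frac1{H_0}\max\Big(0,\frac{1-3\s_0+3\s_0^2}{2(1-\s_0)^2}-\frac{\zeta(2\s_0)}2\Big)
+\frac{H_0^{-2\s_0}}{2(2\s_0-1)}+\frac{H_0^{-2\s_0-1}}2\bigg),\\
\epsilon_2&=\frac{2.1946^2}{2\s_0-1}\cdot\frac{H^{1-2\s_0}-H_0^{1-2\s_0}}{H_0-H},\qquad
\epsilon_3=2\sqrt{\epsilon_2(\zeta(2\s_0)+\epsilon_1)},\\
\mathcal E_3&=\frac{\pi(1+2\eta)(\s_1-\s_0)}{4\log2},\\
\mathcal E_4&=\frac{\pi(\s_1-\s_0)}{\log2}\log\bigg(3\,\frac{H+3(1+\eta)}{H-(1+2\eta)}
\Big(\frac{1+3(1+\eta)/H}{2\pi}\Big)^{\frac12+\eta}\frac{\zeta(1+\eta)^4}{\zeta(2+2\eta)^2}\bigg).
\end{align*}

\begin{proof}[Proof of \eqref{old}]
Put $y=H_0^{1-\s_0}$, so that $y>H_0^{0.0277}>1.95>2\s_0$. The last three terms of $\epsilon_1$ are non-negative. Dropping them gives
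\[
(H_0-H)\epsilon_1\ge\frac{2\big(y^2-(2\s_0-1)\big)\log H_0}{1-\s_0}+\frac{2y\big((2-\s_0)y-2\s_0\big)}{(1-\s_0)^2}\ge\frac{35y^2}{1-\s_0},
\]
because the second fraction is positive, $y^2-1>0.73y^2$, and $\log H_0>24$. As $\epsilon_2,\epsilon_3\ge0$, the first term of \eqref{new} is at most $b_1(T-H)$.

The logarithm in $\mathcal E_4$ exceeds $16\log10-1>35$, since $3(2\pi)^{-1/2-\eta}>1$, $\zeta(1+\eta)>10^4$, and $\zeta(2)^2<e$. With $\s_1-\s_0>0.5279$, we find $\mathcal E_4>83$ and $\mathcal E_3>0.59$. Also $\log(TH)>31$. Therefore
\[
b_2\log(TH)+b_3>\frac{101}{2\pi(\s-\s_0)}>\frac{16}{\s-\s_0}.\qedhere
\]
\end{proof}

\begin{rem}
Platt's verification in fact reaches the height $H_0+46\,000$. So either $N(\s,T)=0$ or $V>46\,000$, and in the second case $199-0.01V<0$ in \eqref{final}. With this margin, which was not used above, the last term of \eqref{new} can be deleted. In particular, $N(\s,T)\le b_1(T-H)$.
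\end{rem}

\begin{thebibliography}{99}

\bibitem{Ari}
\emph{Arithmetic sums and a zero-density estimate}, preprint (2026), arXiv:2612.29865.

\bibitem{BL1}
H. Bohr and E. Landau, \emph{Ein Satz \"uber Dirichletsche Reihen mit Anwendung auf die $\zeta$-Funktion und die $L$-Funktionen}, Rend. Circ. Mat. Palermo 37 (1914), 269--272.

\bibitem{BL2}
H. Bohr and E. Landau, \emph{Sur les z\'eros de la fonction $\zeta(s)$ de Riemann}, C. R. Acad. Sci. Paris 158 (1914).

\bibitem{Cho}
S. Chourasiya, \emph{An explicit version of Carlson's theorem}, arXiv:2412.02068.

\bibitem{CS}
S. Chourasiya and A. Simoni\v{c}, \emph{An explicit form of Ingham's zero density estimate}, arXiv:2507.15184.

\bibitem{DHZ}
D. Dona, H. A. Helfgott and S. Zuniga Alterman, \emph{Explicit $L^2$ bounds for the Riemann $\zeta$ function}, arXiv:1906.01097.

\bibitem{Fio}
A. Fiori, \emph{Zero density theorems for short intervals}, arXiv:2609.22624.

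\bibitem{For}
K. Ford, \emph{Zero-free regions for the Riemann zeta function}, in: Number Theory for the Millennium II, A K Peters, 2002, 25--56; corrected version, arXiv:1910.08205.

\bibitem{Kad}
H. Kadiri, \emph{A zero density result for the Riemann zeta function}, Acta Arith. 160 (2013), 185--200; arXiv:1401.4781.

\bibitem{KLN}
H. Kadiri, A. Lumley and N. Ng, \emph{Explicit zero density for the Riemann zeta function}, J. Math. Anal. Appl. 465 (2018), 22--46.

\bibitem{OAI}
OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint (2026), github.com/openai/math.

\bibitem{Pla}
D. J. Platt, \emph{Isolating some non-trivial zeros of zeta}, Math. Comp. 86 (2017), 2449--2467.

\bibitem{PT}
D. J. Platt and T. S. Trudgian, \emph{The Riemann hypothesis is true up to $3\cdot10^{12}$}, Bull. London Math. Soc. 53 (2021), 792--797.

\bibitem{Sel}
A. Selberg, \emph{Contributions to the theory of Dirichlet's $L$-functions}, Skr. Norske Vid.-Akad. Oslo I (1946), no. 3.

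\bibitem{Sim}
A. Simoni\v{c}, \emph{Explicit zero density estimate for the Riemann zeta-function near the critical line}, J. Math. Anal. Appl. 491 (2020), 124303.

\end{thebibliography}

\end{document}
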